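\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{nota}[Lemma]{}

\newcommand{\ov}{\overline}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\pdg}{P_{d,g}}
\newcommand{\pdgbar}{\overline{P}_{d,g}}

\title[On the pluricanonical forms of $\pdg$]{On the pluricanonical forms \\ of the universal Picard variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computation of the Kodaira dimension of the universal Picard variety $\pdg$, valid in every degree $d$. We identify its canonical ring with the ring of sections of $14\lambda-2\delta$ on the moduli stack of stable curves, without using compactified Jacobians.
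\end{abstract}

\maketitle

\section{Introduction}

Since the work of Harris, Mumford and Eisenbud on $M_g$ (\cite{HarMum}, \cite{EH}), the Kodaira dimension of a moduli space has usually been found in three steps: one chooses a modular compactification, shows that its singularities impose no conditions on pluricanonical forms, and compares its canonical class with known effective divisors. Bini, Fontanari and Viviani took this route for the universal Picard variety
$$\pdg\to M_g,$$
whose points are the pairs $(C,L)$ with $C$ a smooth curve of genus $g$ and $L\in\Pic^d(C)$. They obtained the following result when $(d-g+1,2g-2)=1$ (see \cite[Thm. 1.2]{BFV}). The case $d=g$ was found independently by Farkas and Verra (\cite{FV1}), and the hypothesis on $d$ was later removed by Casalaina-Martin, Kass and Viviani (\cite{CMKV}).

\begin{Theorem}\label{main}
For every $d$, the Kodaira dimension of a smooth projective model of $\pdg$ is
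$$\kappa(\pdg)=\begin{cases}
0 & \text{ if } g=10,\\
19 & \text{ if } g=11,\\
3g-3 & \text{ if } g\geq 12.
\end{cases}$$
\end{Theorem}

The purpose of this paper is to give a simpler proof. The stack $\Mgbar$ of stable curves has canonical class $13\lambda-2\delta$ (see \cite[\S 2]{HarMum}), where $\lambda$ is the Hodge class and $\delta=\sum\delta_i$ is the boundary class. We set
$$\Lambda:=K_{\Mgbar}+\lambda=14\lambda-2\delta .$$

\begin{Theorem}\label{ring}
Let $g\geq 3$, let $d$ be any integer and let $X$ be a smooth projective model of $\pdg$. There is an isomorphism of graded rings
$$\bigoplus_{m\geq 0}H^0(X,mK_X)\cong\bigoplus_{m\geq 0}H^0(\Mgbar,m\Lambda).$$
\end{Theorem}

This is proved in Section \ref{Sec-ring}. The idea is that the map $L\mapsto (L^{2g-2}\otimes\omega_C^{-d})^{e}$ changes a pluricanonical form only by a constant factor. Given a degeneration of $(C,L)$, we can choose $e$ so that the image of $L$ has a limit in the generalized Jacobian of the stable limit of $C$. Hence the order of a form along any divisor of $X$ can be computed on a family of generalized Jacobians. Such a family is smooth, does not depend on $d$, and has cotangent space
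$$W(C):=H^0(C,\Omega^1_C\otimes\omega_C)\oplus H^0(C,\omega_C)$$
at the points lying over a stable curve $C$. What remains is the monodromy of the stable reduction. It is controlled by the following estimate, proved in Section \ref{Sec-age} (see \ref{ages} and \ref{local} for the terminology).

\begin{Theorem}\label{age}
Let $\sigma\neq \mathrm{id}$ be an automorphism of a stable curve $C$ of genus $g\geq3$, whose age on $W(C)$ is less than $1$. Then $\sigma$ fixes the attaching node of an elliptic tail, and has exponent at least $1/6$ on the line of that node.
\end{Theorem}

The exceptional case does no harm, because all sections of $m\Lambda$ vanish to order at least $8m$ along the divisor of elliptic tails.

Theorem \ref{ring} reduces Theorem \ref{main} to finding the Iitaka dimension of $\Lambda$. We do this in Section \ref{Sec-Iitaka}, which follows \cite[Sec. 6]{BFV} and, like the earlier proofs, relies on known effective divisors on $\Mgbar$.

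Let us compare this with previous work. The proof in \cite{BFV} uses Caporaso's compactification $\pdgbar$, the deformation theory of pairs $(C,L)$ and a Grothendieck--Riemann--Roch computation on an Artin stack. To this, \cite{CMKV} adds a study of toric singularities and their finite quotients, while \cite{FV1} works on $\ov M_{g,g}/S_g$. All three rest on the long classification of automorphisms of small age in \cite[Thm. 2]{HarMum}. None of these tools is needed here. We use instead one textbook property of N\'eron models, together with Theorem \ref{age}, whose proof is short thanks to the summand $H^0(C,\omega_C)$.

Several ideas are borrowed. The local computation in Proposition \ref{extend} is the one behind the Reid--Tai criterion. The splitting of the age among nodes and components, and the need for a global argument at elliptic tails, go back to \cite[\S 1]{HarMum}. Reading pluricanonical forms of an abelian fibration on its base is classical; see \cite{Ma} for Kuga varieties. Finally, Chen and Hu (\cite[Sec. 3]{CH}) use the maps $L\mapsto L^a\otimes\omega_C^b$ in genus $10$ to carry a canonical form, obtained through \cite{FV1}, from degree $10$ to the other degrees.

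We work over $\C$, and we fix integers $g\geq 3$ and $d$.

\section{Preliminaries}

\begin{nota}{\emph{Forms on relative Jacobians.}}\label{forms}
By a \emph{chart} we mean a connected smooth variety $T$ with an \'etale map to $\Mgbar$, given by a family of stable curves $\pi:\CC\to T$. Let $J_T=\Pic^0_{\CC/T}$ parameterize the line bundles of degree zero on every component of a fiber. It is a smooth separated group scheme over $T$ with connected fibers and Lie algebra $R^1\pi_*\OO_{\CC}$ (see \cite[8.4/1, 9.4/1]{BLR}). So $\Omega^1_{J_T/T}$ is the pull-back of $\pi_*\omega_\pi$, and $K_{J_T}$ is the pull-back of $\Lambda$. A rational section $s$ of $m\Lambda$ therefore gives a rational $m$-canonical form $s_T$ on $J_T$, which is regular exactly when $s$ is regular on $T$. These forms are compatible with \'etale maps of charts.

The locus $U$ of smooth curves without non-trivial automorphisms is a chart. Its preimage $P\subset\pdg$ is a torsor under $J_U$, so in the same way $s$ gives a form $s_P$ on $P$. As $P\to U$ is smooth and proper with connected fibers, we have an isomorphism
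\begin{equation}\label{open}
H^0(U,m\Lambda)\stackrel{\cong}{\longrightarrow}H^0(P,mK_P),\qquad s\mapsto s_P .
\end{equation}
For $e\geq 1$, consider the morphism over $U$
$$\mu_e:P\to J_U,\qquad (C,L)\mapsto \bigl(C,(L^{2g-2}\otimes\omega_C^{-d})^{e}\bigr).$$
Its differential along the fibers is multiplication by $e(2g-2)$ on $H^1(C,\OO_C)$. Hence
\begin{equation}\label{mult}
\mu_e^*(s_U)=\bigl(e(2g-2)\bigr)^{gm}\,s_P .
\end{equation}

\begin{Lemma}\label{Neron}
Let $A$ be a discrete valuation ring with fraction field $K$, and let $\CC$ be a stable curve over $A$ with smooth generic fiber. Every $K$-point of $\Pic^0_{\CC/A}$ has a positive multiple which extends to an $A$-point.
\end{Lemma}
\begin{proof}
By \cite[9.7, Cor. 2]{BLR}, $\Pic^0_{\CC/A}$ is the identity component of the N\'eron model of its generic fiber. The point extends to the N\'eron model, whose special fiber has a finite group of components.
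\end{proof}
\end{nota}

\begin{nota}{\emph{Ages.}}\label{ages}
Let $\sigma$ act with finite order on a complex vector space, with eigenvalues $\exp(2\pi i\alpha_j)$, where $0\leq\alpha_j<1$. We call the $\alpha_j$ the \emph{exponents} of $\sigma$, and their sum its \emph{age}. The age is additive in exact sequences. We will use two lower bounds.
\begin{enumerate}[(a)]
\item If $\sigma$ permutes cyclically $k$ independent subspaces of dimension $n$, its age is at least $n(k-1)/2$. Indeed, its eigenvalues on their sum are all the $k$-th roots of $n$ numbers.
\item A non-trivial real matrix of finite order has age at least $1/2$. Indeed, it has either the eigenvalue $-1$ or two conjugate non-real eigenvalues.
\end{enumerate}
\end{nota}

\begin{nota}{\emph{The local structure of $J_T$.}}\label{local}
Let $C$ be a stable curve with dual graph $\Gamma$, and let $T$ be the analytic germ of a chart at $C$, i.e. the base of the universal deformation of $C$ (see \cite[Ch. XI]{ACG}). The cotangent space of $T$ is $H^0(\Omega^1_C\otimes\omega_C)$. For a component $Z$ of the normalization of $C$, let $S_Z\subset Z$ be the set of points lying over nodes. There are natural exact sequences
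\begin{gather}
0\to\bigoplus_{\text{nodes}}T_x^*\otimes T_y^*\to H^0(\Omega^1_C\otimes\omega_C)\to\bigoplus_Z H^0(\omega_Z^2(S_Z))\to0,\label{seq1}\\
0\to\bigoplus_Z H^0(\omega_Z)\to H^0(\omega_C)\to H_1(\Gamma,\C)\to0,\label{seq2}
\end{gather}
where $x,y$ are the two points over a node and the last map is given by residues. We call $T_x^*\otimes T_y^*$ the \emph{line of the node}. It is the conormal line of the smooth divisor of $T$ along which the node persists.

An automorphism $\sigma$ of $C$ acts on the universal deformation, hence on $J_T$ by $(b,L)\mapsto(\sigma b,\sigma_*L)$. Let $p\in\Pic^0(C)$ be a fixed point. Translation by $p$ commutes with $\sigma$, so the tangent space of $J_T$ at $p$ is an extension of $\mathrm{Ext}^1(\Omega^1_C,\OO_C)$ by $H^1(\OO_C)$, with $\sigma$ acting on both by push-forward. By Serre duality, \emph{the action of $\sigma^*$ on $T_p^*J_T$ is isomorphic to the action of $\sigma^*$ on $W(C)$ by pull-back of differentials}. Exponents and ages will always refer to this action.
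\end{nota}

\begin{nota}{\emph{Fixed components of $|m\Lambda|$.}}\label{fixed}
Let $F$ be a prime divisor of $\Mgbar$, a dense subset of which is swept out by a family of complete irreducible curves $B$ with $B\cdot F=-1$. Then every non-zero section $s$ of $m\Lambda$ satisfies
\begin{equation}\label{order}
\mathrm{ord}_F(s)\geq -m\,B\cdot\Lambda ,
\end{equation}
because the effective divisor $\mathrm{div}(s)-\mathrm{ord}_F(s)F$ does not contain the general $B$.

\begin{Lemma}\label{tails}
Every section of $m\Lambda$ vanishes to order at least $8m$ along the divisor $\Delta_1\subset\Mgbar$ of curves with an elliptic tail.
\end{Lemma}
\begin{proof}
Attach a general pencil of plane cubics, at a base point, to a general pointed curve of genus $g-1$. The resulting curves $B$ sweep out a dense subset of $\Delta_1$. They satisfy $B\cdot\lambda=1$, $B\cdot\delta_0=12$, $B\cdot\delta_1=-1$ and $B\cdot\delta_i=0$ for $i\geq2$ (see \cite[Sec. 3.F]{HM}). On the stack, $\Delta_1$ has class $\delta_1$. So \eqref{order} applies, with $B\cdot\Lambda=14-24+2=-8$.
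\end{proof}
\end{nota}

\section{The automorphisms of small age}\label{Sec-age}

This section contains the proof of Theorem \ref{age}. We will repeatedly add up the contributions to the age of the outer terms of \eqref{seq1} and \eqref{seq2}. By hypothesis, their total is less than $1$.

\begin{proof}[Proof of Theorem \ref{age}]
\underline{Claim 1}: $\sigma$ fixes every node and preserves every component.

If $Z$ has positive genus, then $H^0(\omega_Z)\oplus H^0(\omega_Z^2(S_Z))$ has dimension at least $2$. So $\sigma$ preserves $Z$, by \ref{ages}(a).

Suppose that $\sigma$ moves a node. The lines of the nodes then contribute at least $1/2$, so $\sigma$ is trivial on $H_1(\Gamma)$ by \ref{ages}(b). Attach to each vertex of $\Gamma$ as many loops as its genus, and let $\sigma$ fix these loops pointwise. We get a connected graph $\Gamma'$ with $b_1(\Gamma')=g$, without leaves by stability, on whose homology $\sigma$ is trivial. By the Hopf trace formula for the barycentric subdivision, the fixed subgraph has Euler characteristic $1-g$. It is therefore connected and contains every cycle. Since $\Gamma'$ has no leaves, the fixed subgraph is all of $\Gamma'$, a contradiction.

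Suppose now that $\sigma$ moves a component $Z$, necessarily rational. As the nodes are fixed, every node on $Z$ or on $\sigma(Z)$ joins these two components and has its branches exchanged. So $C=Z\cup\sigma(Z)$, and $\sigma=-1$ on $H_1(\Gamma,\C)=\C^g$. This contributes $g/2>1$, which proves the Claim.

It follows that each point of $S_Z$ is either fixed or exchanged with the other point over its node. Each exchanged pair gives a loop of $\Gamma$ which is reversed by $\sigma$, and which contributes $1/2$.

\medskip
\underline{Claim 2}: If $\sigma_{|Z}\neq\mathrm{id}$, then the image of $Z$ in $C$ is an elliptic tail, smooth or nodal, and $\sigma_{|Z}$ has order $2$, $3$, $4$ or $6$.

\emph{Suppose that $Z$ has genus $h\geq2$.} Let $\eta_1,\dots,\eta_h$ be a basis of eigenvectors of $H^0(\omega_Z)$, with exponents $a_1\geq\dots\geq a_h$, and put $a=a_1+a_2<1$. The quadratic differentials $\eta_1^2,\eta_1\eta_2,\eta_2^2$ are independent. The second has exponent $a$, so $2a<1$. The other two then have exponents $2a_1$ and $2a_2$, so $4a<1$. Since $\cos(2\pi x)\geq1-4x\geq 0$ on $[0,1/4]$, the Lefschetz formula gives the contradiction
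$$0\leq\#\mathrm{Fix}(\sigma_{|Z})=2-2\sum_{j}\cos(2\pi a_j)\leq 2-2(2-4a)<0 .$$

\emph{Suppose that $Z$ has genus $1$.} Let $\eta$ span $H^0(\omega_Z)$, with exponent $a$. If $\#S_Z\geq2$, there are two points $x,y\in S_Z$ which are either exchanged or both fixed. Choose an eigenvector $\theta\in H^0(\omega_Z(x+y))$ with residues $1$ and $-1$.
\begin{itemize}
\item If $x$ and $y$ are exchanged, then $\sigma^*\theta=-\theta$. So one of $\eta$ and $\eta\theta$ has exponent at least $1/2$, and the reversed loop contributes another $1/2$.
\item If both are fixed, then $\sigma_{|Z}$ has order $2$, $3$ or $4$, so $a\geq1/4$. Both $\eta$ and $\eta\theta$ have exponent $a$, so $2a<1$. Then $\eta^2$ has exponent $2a$, and the total is at least $4a\geq1$.
\end{itemize}
Both cases are impossible. So $S_Z$ is a single point, and $\sigma_{|Z}$ is an automorphism of an elliptic curve fixing the origin.

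\emph{Suppose that $Z$ is rational.} Since $\#S_Z\geq3$, some pair in $S_Z$ is exchanged, and only one pair can be. Choose a coordinate $w$ in which this pair is $\{0,\infty\}$ and $\sigma(w)=1/w$. The other points of $S_Z$ lie in $\{1,-1\}$. If both occurred, the anti-invariant differential $dw^2/(w^3-w)$ would contribute a second $1/2$. So $\#S_Z=3$, the image of $Z$ is a nodal elliptic tail, and $\sigma_{|Z}$ has order $2$. This proves the Claim.

\medskip
Since $\sigma\neq\mathrm{id}$, it is non-trivial on some elliptic tail. As $g\geq3$, the adjacent component is not an elliptic tail, so $\sigma$ is the identity on it. Hence $\sigma$ acts on the line of the attaching node with order $2$, $3$, $4$ or $6$, and its exponent there is at least $1/6$.
\end{proof}

\begin{Remark}
The exception in Theorem \ref{age} does occur. Let $\sigma$ be supported on a tail $E$ with $j$-invariant $0$, with exponent $1/6$ on $\eta\in H^0(\omega_E)$. The non-zero exponents on $W(C)$ are those of $\eta$, of $\eta^2$ and of the node, so the age is $\frac16+\frac26+\frac16=\frac23$. In \cite[Sec. 4]{BFV} the eigenvalue along $\Pic(E)$ is taken to be the inverse of that of the node, which gives $\frac43$. By \ref{local} the two eigenvalues are equal. Thus the assertion that $\pdgbar$ has canonical singularities (\cite[Thm. 1.4]{BFV}, \cite[Thm. A]{CMKV}) appears to need an exception at these points. We do not use that assertion, and Theorem \ref{ring} confirms the consequences drawn from it for the Kodaira dimension.
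\end{Remark}

\section{The canonical ring of $\pdg$}\label{Sec-ring}

In this section we prove Theorem \ref{ring}. The canonical ring is a birational invariant, so we may assume that $X$ contains $P$ as a dense open subset. The isomorphisms \eqref{open} respect products. It is therefore enough to show that a section $s\in H^0(U,m\Lambda)$ is regular on $\Mgbar$ if and only if $s_P$ is regular on $X$. These are the next two Propositions.

\begin{Proposition}\label{restrict}
If $s_P$ is regular on $X$, then $s$ is regular on $\Mgbar$.
\end{Proposition}
\begin{proof}
The stack $\Mgbar$ is covered by charts $T$ whose family of curves has a section $\epsilon$ through the smooth locus. For such a chart, $L\mapsto L(d\epsilon)$ defines a rational map $J_T\dashrightarrow X$. It is a translation on the general fiber, so it pulls $s_P$ back to $s_T$. Since $J_T$ is smooth and $X$ is projective, the map is defined in codimension one. Hence $s_T$ is regular on $J_T$, and $s$ is regular on $T$.
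\end{proof}

\begin{Proposition}\label{extend}
If $s$ is regular on $\Mgbar$, then $s_P$ is regular on $X$.
\end{Proposition}
\begin{proof}
Let $D\subset X\setminus P$ be a prime divisor of $X$, and put $n=4g-3$. We must show that $s_P$ is bounded near a general point of $D$.

\medskip
\underline{Step 1}: We map a branched cover of $X$ to some $J_T$.

The variety $P$ carries a family of smooth curves, pulled back from $U$, and $\mu_e$ is a section of its relative Jacobian. By the stable reduction theorem, there are a finite Galois cover $\nu:Y\to X$, with $Y$ normal, and a prime divisor $D'$ over $D$, such that the family extends to a stable curve over $\OO_{Y,D'}$. By Lemma \ref{Neron}, we can choose $e$ so that $\mu_e=e\mu_1$ extends to a section of $\Pic^0$ over $\OO_{Y,D'}$. Both extensions are then defined near a general point $y\in D'$. Let $C$ be the stable curve over $y$.

The inertia group of $D'$ is cyclic, say of order $r$. Since $y$ is general, it is the center of a polydisc $V\subset Y$, with coordinates $(u,w)=(u,w_2,\dots,w_n)$, on which a generator of this group acts by
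$$\tau(u,w)=(\exp(2\pi i/r)\,u,\,w).$$
Moreover, $z=u^r$ and $w$ are coordinates on $X$ with $D=\{z=0\}$, and $\nu$ maps $V^*=\{u\neq0\}$ into $P$.

The family of curves over $V^*$ is pulled back from $P$, so $\tau$ lifts to it. By the uniqueness of stable models, the lift extends over $V$ and induces an automorphism $\sigma$ of $C$ with $\sigma^r=\mathrm{id}$. Let $T$ be the base of the universal deformation of $C$. After shrinking $V$, the stable family and the extended section define a holomorphic map
$$h:V\to J_T\qquad\text{with}\qquad h\circ\tau=\sigma\circ h .$$
Indeed, the map to the universal deformation is equivariant by universality. The section is $\tau$-invariant on $V^*$, being pulled back from $P$, hence on $V$ by continuity.

On $V^*$, the composition of $h$ with the natural \'etale map to $J_U$ is $\mu_e\circ\nu$. So \eqref{mult} gives
\begin{equation}\label{compare}
\nu^*s_P=c\cdot h^*s_T\qquad\text{for a constant }c\neq0 .
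\end{equation}

\medskip
\underline{Step 2}: We estimate $h^*s_T$.

The point $p=h(y)$ is fixed by $\sigma$. Choose coordinates $x_1,\dots,x_n$ on $J_T$, centered at $p$, such that $\sigma^*x_j=\exp(2\pi i\alpha_j)x_j$ with $0\leq\alpha_j<1$. By \ref{local}, $\alpha:=\sum\alpha_j$ is the age of $\sigma$ on $W(C)$. By equivariance, $h^*x_j$ involves only the powers $u^k$ with $k\equiv r\alpha_j \bmod r$. Writing $z^{\alpha_j}$ for $u^{r\alpha_j}$, we get holomorphic functions $f_j(z,w)$ such that
$$h^*x_j=z^{\alpha_j}f_j,\qquad h^*dx_j=z^{\alpha_j}\Bigl(df_j+\alpha_jf_j\frac{dz}{z}\Bigr).$$
The factor $dz/z$ occurs at most once in each term of a wedge product. Hence
$$h^*(dx_1\wedge\dots\wedge dx_n)=G\cdot dz\wedge dw_2\wedge\dots\wedge dw_n,\qquad G=O(|z|^{\alpha-1}),$$
and $G$ is holomorphic if all the $\alpha_j$ vanish. Write $s_T=\varphi\cdot(dx_1\wedge\dots\wedge dx_n)^m$, with $\varphi$ holomorphic. By \eqref{compare}, the coefficient of $s_P$ in the coordinates $(z,w)$ is $c\,(h^*\varphi)\,G^m$. This is bounded if $\sigma=\mathrm{id}$ or if $\alpha\geq1$.

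In the remaining case, Theorem \ref{age} provides an elliptic tail whose attaching node is fixed by $\sigma$. The divisor of $T$ along which this node persists is $\sigma$-invariant. By averaging, it has an equation $t$ such that $\sigma^*t=\exp(2\pi i\beta)t$, where $1/6\leq\beta<1$. As above, $h^*t=O(|z|^{\beta})$. By Lemma \ref{tails}, $t^{8m}$ divides $\varphi$. Therefore
$$(h^*\varphi)\,G^m=O\bigl(|z|^{m(8\beta+\alpha-1)}\bigr),$$
which is bounded because $8\beta>1$.
\end{proof}

\section{The Iitaka dimension of $14\lambda-2\delta$}\label{Sec-Iitaka}

By Theorem \ref{ring} we have $\kappa(\pdg)=\kappa(\Lambda)$, so Theorem \ref{main} follows from the three Propositions of this section. We first list the facts about $\Mgbar$ that they use.

The \emph{slope} of an effective divisor $E$ of class $a\lambda-\sum b_i\delta_i$, with $a,b_i>0$, is $a/b$, where $b=\min b_i$. For such a divisor,
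\begin{equation}\label{slope}
\Lambda\sim_{\Q}\Bigl(14-\frac{2a}{b}\Bigr)\lambda+\frac2b\,E+(\text{an effective boundary divisor}).
\end{equation}

\begin{enumerate}[(i)]
\item The class $\lambda$ is big, and every regular function on $M_g$ is constant. Both facts come from the Satake compactification of $M_g$, on which $\lambda$ is ample and whose boundary has codimension at least $2$ for $g\geq3$.
\item There are effective divisors of slope $6+\frac{12}{g+1}$ for odd $g$, and of slope $6+\frac{14g+4}{g(g+2)}$ for even $g$ (\cite{HarMum}, \cite[Thms. 1, 2]{EH}). For $g=12$ there is one of slope $\frac{4415}{642}$ (\cite[Sec. 6]{FV2}).
\item For $g=10$, the closure $F$ of the locus of smooth curves on K3 surfaces is a prime divisor of class $7\lambda-\delta_0-\sum_{i\geq1}b_i\delta_i$, with all $b_i\geq5$ (\cite[Thm. 1.6]{FP}).
\item For $g=11$, there is an effective divisor of slope $7$ and Iitaka dimension $19$ (\cite[Prop. 6.2]{FP}).
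\item A Lefschetz pencil $B$ of hyperplane sections of a general K3 surface of degree $2g-2$ in $\mathbb P^g$ satisfies $B\cdot\lambda=g+1$, $B\cdot\delta_0=6g+18$ and $B\cdot\delta_i=0$ for $i\geq1$ (\cite[Lemma 2.1]{FP}). In particular
$$B\cdot\Lambda=2g-22.$$
These pencils sweep out a dense subset of $F$ if $g=10$, and of $\Mgbar$ if $g=11$ (\cite{Muk1}, \cite{Muk2}).
\end{enumerate}

\begin{Proposition}
If $g\geq12$ then $\kappa(\Lambda)=3g-3$.
\end{Proposition}
\begin{proof}
By (ii), there is an effective divisor of slope less than $7$. So $\Lambda$ is big, by \eqref{slope} and (i).
\end{proof}

\begin{Proposition}
If $g=10$ then $\kappa(\Lambda)=0$.
\end{Proposition}
\begin{proof}
Let $m>0$ be sufficiently divisible. By \eqref{slope} and (iii), $m\Lambda$ has a section $s_0$ whose divisor is $2mF$ plus a boundary divisor. By (v), $B\cdot F=-1$ and $B\cdot\Lambda=-2$. So \eqref{order} shows that every section $s$ of $m\Lambda$ vanishes to order at least $2m$ along $F$. Then $s/s_0$ is regular on $M_{10}$, hence constant by (i).
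\end{proof}

\begin{Proposition}
If $g=11$ then $\kappa(\Lambda)=19$.
\end{Proposition}
\begin{proof}
By \eqref{slope} and (iv), we have $\kappa(\Lambda)\geq19$. Consider the space of pairs $(S,C)$, where $S$ is a polarized K3 surface of degree $20$ and $C$ is a hyperplane section. It dominates $M_{11}$ by (v), and it maps to the $19$-dimensional moduli space $\mathcal F_{11}$ of such surfaces with general fiber $\mathbb P^{11}$. Since $B\cdot\Lambda=0$, a ratio of two non-zero sections of $m\Lambda$ is constant on a general line of a general fiber, hence on that fiber. All these ratios thus belong to $\C(\mathcal F_{11})$, and so $\kappa(\Lambda)\leq19$.
\end{proof}

\end{document}
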